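\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{\bf Problem}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\e{\varepsilon}
\def\res{{\upharpoonright}}
\def\rk{{\rm rk}}
\def\Iso{{\rm Iso}}
\def\X{{\mathcal X}}

\begin{document}

\title[Rigidity without two-sided invariant metrics]{On equivalence relations induced by Polish groups: rigidity without two-sided invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

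\begin{abstract}
For a Polish group $G$, let $E(G)$ be the relation of equality modulo convergent sequences on $G^\omega$. The Pre-rigid Theorem of Ding and Zheng describes when $E(G)\le_BE(H)$ for TSI groups with $G$ connected and $H$ locally compact. We prove a Pre-rigid Theorem for arbitrary Polish groups. It characterizes reducibility on compact sets for all $G,H$, and Borel reducibility for all $H$ when $G$ is compact, or connected, locally compact and TSI. The two notions of reducibility differ in general.

We deduce a Rigid Theorem for a class of targets which contains every reflexively representable Polish group. In particular, for TSI groups $G$, we have $E(G)\le_BE(U(\ell_2))$ iff $G$ has a uniformly light unitary representation.

We also show that $E(G)$ is classifiable by an action of an $\alpha$-balanced Polish group iff $G$ is $\alpha$-balanced, and that $\alpha$-l.m.-unbalanced CLI Polish groups exist for all $\alpha<\omega_1$. The latter answers a question of Ding and Zheng.
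\end{abstract}
\maketitle

\section{Introduction}

The structure of a Polish group restricts the complexity of its orbit equivalence relations under Borel reducibility. Ding and Zheng~\cite{DZ} proposed to argue in the opposite direction, and to recover properties of a group from one equivalence relation attached to it. For a Polish group $G$, they define $E(G)$ on $G^\omega$ by
$$xE(G)y\iff\lim_nx(n)y(n)^{-1}\mbox{ exists in }G.$$
Its classes are the orbits of the Polish group $c(G)$ of convergent sequences. They also write $xE_*(G)y$ when the sequences of partial products of $x$ and $y$ are $E(G)$-equivalent. Their central result concerns TSI groups, i.e., those with a compatible two-sided invariant metric.

\begin{thm}[Pre-rigid Theorem, {\cite[Theorem 1.6]{DZ}}]
Let $G$ be a connected TSI Polish group and $H$ a locally compact TSI Polish group in which $[0,1]$ embeds. Then $E(G)\le_BE(H)$ iff there is a continuous $S:G\to H$ with $S(1)=1$ such that $xE_*(G)y\iff(S\circ x)E_*(H)(S\circ y)$ whenever $d(x(n),y(n))\to0$.
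\end{thm}

Later work replaced $S$ by a homomorphism, first for locally compact abelian groups~\cite{DZlca} and then as follows. Here $G_0$ is the identity component of $G$, and strongly NSS groups are recalled in section 4.

\begin{thm}[{\cite[Theorem 1.4]{DZtsi}}]
Let $G$ be a TSI Polish group and $H$ a closed subgroup of a countable product of TSI strongly NSS Polish groups. If $E(G)\le_BE(H)$, there is a continuous homomorphism $G_0\to H$ with non-archimedean kernel. The converse holds if $G$ is connected, the homomorphism has closed range, and $[0,1]$ embeds in $H$.
\end{thm}

Zheng~\cite{Zheng} gave an exact criterion when $G$ is locally compact and TSI with $G_0$ open, and $H$ is pro-Lie and TSI. The proofs of all these results depend on a two-sided invariant metric on $H$.

\begin{problem}
What form does rigidity take for arbitrary Polish groups?
\end{problem}

Our first theorem has no hypothesis on the groups. The map $S$ is replaced by an \textit{asymptotic embedding} of $G$ into $c(H)$. This is a sequence of maps $s_j$ from finite subsets of $G$ to $c(H)$ such that, for large $j$, the product $s_j(g_j)\cdots s_n(g_n)$ and the path $(g_j,g_jg_{j+1},\dots,g_j\cdots g_n)$ determine each other uniformly (see Definition~\ref{system}).

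\begin{theorem}[General Pre-rigid Theorem]\label{A}
For any Polish groups $G,H$, the following are equivalent:
\begin{enumerate}
\item[(1)] $E(G)\res C\le_BE(H)$ for every compact $C\subseteq G^\omega$;
\item[(2)] there is an asymptotic embedding of $G$ into $c(H)$.
\end{enumerate}
If $G$ is compact, or connected, locally compact and TSI, they are equivalent to
\begin{enumerate}
\item[(3)] $E(G)\le_BE(H)$.
\end{enumerate}
There are abelian Polish groups for which {\rm(1)} holds and {\rm(3)} fails.
\end{theorem}

We then extract a homomorphism. Write $|g|=d(g,1)$, where $d$ is a compatible right-invariant metric. We call a continuous homomorphism $\phi:G\to H$ \textit{uniformly light} if for each $\e>0$ there is a $\delta>0$ such that, for all $n$ and $g_1,\dots,g_n\in G$,
$$\forall i\le n\,(|g_i|<\delta\wedge|\phi(g_1\cdots g_i)|<\delta)\Longrightarrow|g_1\cdots g_n|<\e.$$
This implies that $\ker(\phi)$ is non-archimedean, and is equivalent to it when $G$ is locally compact. The targets that we can handle are called \textit{grid-free} (Definition~\ref{grid}). They include the strongly NSS Polish groups, TSI or not, and the closed groups of linear isometries of separable reflexive spaces. So they include all locally compact and all non-archimedean Polish groups, and the unitary group $U(\ell_2)$ with the strong operator topology. The class is stable under closed subgroups and countable products.

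\begin{theorem}[Rigid Theorem]\label{B}
Let $G$ be a Polish group and $H$ a grid-free Polish group. If $E(G)\le_BE(H)$, then there is a uniformly light homomorphism $G_0\to H$.

The converse holds if $G$ is connected and TSI, and either $[0,1]$ embeds in $G$, or $H$ is TSI and $[0,1]$ embeds in $H$.
\end{theorem}

Some hypothesis on $H$ is needed for every $G$ with $G_0\ne\{1\}$ (Example~\ref{td}). For the unitary group we can dispense with connectedness. By~\cite{DZ}, we have $E(G)\le_BE(S_\infty)$ iff $G$ is non-archimedean, i.e., iff the trivial representation of $G$ is uniformly light. The next theorem is the analogue for Hilbert space.

\begin{theorem}\label{C}
Let $G$ be a Polish group. If $E(G)\le_BE(U(\ell_2))$, then $G$ has a uniformly light unitary representation on $\ell_2$. The converse holds if $G$ is TSI.

In particular, for $1\le p<\infty$, we have $E(\ell_p)\le_BE(U(\ell_2))$ iff $p\le2$.
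\end{theorem}

Part of Theorem~\ref{A} holds for reductions to an arbitrary orbit equivalence relation $E_K^Y$. We apply it to the $\alpha$-balanced groups of Allison and Panagiotopoulos~\cite{AP}. A Polish group is $2$-balanced iff it is TSI, and it is $\alpha$-balanced for some $\alpha<\omega_1$ iff it is CLI, i.e., has a compatible complete left-invariant metric.

\begin{theorem}\label{D}
For a Polish group $G$ and $\alpha<\omega_1$, the following are equivalent:
\begin{enumerate}
\item[(1)] $G$ is $\alpha$-balanced;
\item[(2)] $E(G)\le_BE(H)$ for some $\alpha$-balanced Polish group $H$;
\item[(3)] $E(G)\le_BE_K^Y$ for some $\alpha$-balanced Polish group $K$ and some Polish $K$-space $Y$.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem 1.2]{DZ} on CLI groups and~\cite[Theorem 1.2]{DZtsi} on TSI groups. That classifiability by $\alpha$-balanced groups forms a strict hierarchy was proved in~\cite{AP}, in the stronger form of generic ergodicity, using particular Bernoulli shifts. Finally, we answer Question 7.3 of~\cite{DZ}, for which examples were known only when $\alpha$ is finite.

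\begin{theorem}\label{E}
For each $\alpha<\omega_1$ there is an $\alpha$-l.m.-unbalanced non-archimedean CLI Polish group. There are non-archimedean CLI Polish groups $H_\alpha$, $\alpha<\omega_1$, such that $E(H_\beta)<_BE(H_\alpha)$ whenever $\beta<\alpha$.
\end{theorem}

The article has the following plan. Section 2 fixes notation. Section 3 proves the equivalences in Theorem~\ref{A}. Section 4 studies grid-free groups, and section 5 proves Theorems~\ref{B} and~\ref{C}. Section 6 proves Theorems~\ref{D} and~\ref{E}. Section 7 gives the counterexample announced in Theorem~\ref{A}, and states what remains open.

\section{Preliminaries}

We refer to~\cite{gaobook} for Borel reducibility and Polish group actions. Each Polish group carries a fixed compatible right-invariant metric $d$, chosen two-sided invariant if the group is TSI. Thus $d(g,h)=|gh^{-1}|$, $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. Put $B(\e)=\{g:|g|<\e\}$.

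A sequence $(g_n)$ in a Polish group converges iff both $|g_mg_n^{-1}|$ and $|g_m^{-1}g_n|$ tend to $0$ as $m,n\to\infty$ (cf.~\cite[Corollary 1.2.2]{BK}). Consequently, a continuous homomorphism from a dense subgroup into a Polish group extends to the whole group. For $\gamma\in c(H)$, put $|\gamma|=\sup_l|\gamma(l)|$ and $\gamma(\infty)=\lim_l\gamma(l)$. This norm induces the Polish group topology of $c(H)$ (cf.~\cite[Theorem 3.2]{DZ}).

By~\cite[Theorem 3.4(ii)]{ding12}, for each Polish metric space $M$ there is a Borel map $r:M^\omega\to[0,1]^\omega$ such that
\begin{equation}\label{r}
d(x(n),y(n))\to0\iff r(x)(n)-r(y)(n)\to0.
\end{equation}

Juxtaposition of strings denotes concatenation, and $\pi(a)$ is the ordered product of a finite string $a$ of group elements. For finite or infinite sequences $a,b$ of equal length, put
$$D(a,b)=\sup_kd(\pi(a\res k),\pi(b\res k)).$$
Right invariance gives $D(aw,bw)=D(a,b)$. For $x,y\in G^\omega$, let $x*_ny$ be the sequence which agrees with $x$ below $n$ and with $y$ from $n$ on.

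\begin{lemma}\label{hybrid}
We have $xE_*(G)y$ iff $D(x,x*_ny)\to0$ and $D(y,y*_nx)\to0$. Convergence to $0$ along a subsequence is sufficient.
\end{lemma}

\begin{proof}
Put $z_n=\pi(x\res n)\pi(y\res n)^{-1}$. For $k\ge n$ we have $\pi((x*_ny)\res k)=z_n\pi(y\res k)$. So $D(x,x*_ny)=\sup_{k\ge n}|z_kz_n^{-1}|$, and likewise $D(y,y*_nx)=\sup_{k\ge n}|z_k^{-1}z_n|$.
\end{proof}

A \textit{filtration} of $G$ is a sequence of finite sets $1\in F_0\subseteq F_1\subseteq\cdots$ whose union $\Gamma$ is a dense subgroup. A \textit{word} is an element $a$ of some $\prod_{i<n}F_i$. It \textit{starts after $j$} if $a(i)=1$ for $i<j$.

\begin{definition}\label{system}
A \textit{system} from $G$ to a Polish group $K$ consists of a filtration of $G$ and maps $s_j:F_j\to K$ with $s_j(1)=1$. For a word $a$ of length $n$, put $s(a)=s_0(a(0))\cdots s_{n-1}(a(n-1))$. We consider the following conditions, where $a,b$ range over words of equal length which start after $j$:
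\begin{enumerate}
\item[(S0)] $\forall\e>0\,\exists\delta>0\,\exists j\,\forall i\ge j\,\forall g\in F_i\,(|g|<\delta\Rightarrow|s_i(g)|<\e)$;
\item[(S1)] $\forall\e>0\,\exists\delta>0\,\exists j\,\forall a,b\,(D(a,b)<\delta\Rightarrow|s(a)s(b)^{-1}|<\e)$;
\item[(S2)] $\forall\e>0\,\exists\delta>0\,\exists j\,\forall a,b\,(|s(a)s(b)^{-1}|<\delta\Rightarrow D(a,b)<\e)$.
\end{enumerate}
An \textit{asymptotic embedding} of $G$ into $c(H)$ is a system from $G$ to $c(H)$ satisfying (S1), (S2) and
\begin{enumerate}
\item[(S3)] $\lim_j\max_{g\in F_j}|s_j(g)(l)|=0$ for each $l\in\omega$.
\end{enumerate}
\end{definition}

Note that (S1) implies (S0), and that all four conditions pass to subsequences of $(s_j)$.

\section{The Pre-rigid Theorem on arbitrary Polish groups}

\subsection{From reductions to systems}

The systems constructed here take the place of the additive reductions of~\cite{DH,farah,DZ}.

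Fix a filtration $(F_j)$ of $G$ with union $\Gamma$, and sets $Q_n\subseteq\Gamma$ such that $Q_n\supseteq F_n\cup(Q_0\cdots Q_{n-1})^{-1}$. We may take all $Q_n$ finite, but we shall also need the case $Q_n=\Gamma$. Let $X=\prod_nQ_n$ with each $Q_n$ discrete. Finite initial segments of elements of $X$ are called \textit{nodes}. Every node has an extension $u$ with $\pi(u)=1$.

Let $Y$ be a Polish $K$-space, and assume that $\theta$ is a Borel reduction of $E_*(G)\res X$ to $E_K^Y$. Fix a dense $G_\delta$ set $X'\subseteq X$ on which $\theta$ is continuous. For nodes $u,v$ of the same length $n$ and open $O\subseteq K$, write $u\sim_Ov$ if
$$\theta(ut)\in O\theta(vt)\quad\mbox{for comeager many }t\in\textstyle\prod_{i\ge n}Q_i.$$
Then $u\sim_Kv$ always holds, and:
\begin{enumerate}
\item[(a)] if $u\sim_Ov$, then $uw\sim_Ovw$ and $v\sim_{O^{-1}}u$; if also $v\sim_{O'}v'$, then $u\sim_{OO'}v'$;
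\item[(b)] if $u\sim_Ov$ and $\mathcal O$ is an open cover of $O$, then $uw\sim_{O'}vw$ for some string $w$ and some $O'\in\mathcal O$.
\end{enumerate}
For (b), take a countable subcover and use the Baire property of analytic sets.

The next lemma is a version of Hjorth's orbit continuity lemma (see~\cite{hjorth} and~\cite[Lemma 2.5]{LP}). No group acts on $X$, so we argue with the graph $\mathbb G_0$ of~\cite{KST}.

\begin{lemma}\label{forward}
For each node $u$ and $\e>0$, there are an extension $u'$ of $u$ and a $\delta>0$ such that $D(v,w)<\delta$ implies $v\sim_{B(\e)}w$ for all nodes $v,w$ of equal length extending $u'$.
\end{lemma}

\begin{proof}
Suppose not. Fix $\sigma_m\in2^m$ such that each finite binary string is extended by some $\sigma_m$. We construct strings $a_m^0,a_m^1$ of equal positive length, and write $u_\sigma=ua_0^{\sigma(0)}\cdots a_{m-1}^{\sigma(m-1)}$ for $\sigma\in2^m$.

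At stage $m$, apply the failure of the lemma to $u_{\sigma_m}$ and a small $\delta$. As there are only finitely many $u_\sigma$, we obtain strings $b^0,b^1$ such that $u_{\sigma_m}b^0\sim_{B(\e)}u_{\sigma_m}b^1$ fails and
$$D(u_\sigma b^0,u_\sigma b^1)<2^{-m}\quad(\forall\sigma\in2^m).$$
After appending a common string to $b^0$ and $b^1$, we may assume that
$$T_m=\{t:\theta(u_{\sigma_m}b^0t)\notin B(\e)\theta(u_{\sigma_m}b^1t)\}$$
is comeager. The set of $x\in X$ whose corresponding tail lies in $T_m$ contains an intersection $\bigcap_lX_{m,l}$ of dense open sets. Put $a_m^i=b^iw$, where the nonempty string $w$ is chosen so that the cylinders of all the nodes $u_\sigma b^iw$ lie in $\bigcap_{k,l\le m}X_{k,l}$.

For $z\in2^\omega$ let $x_z=\bigcup_mu_{z\res m}$. By construction,
\begin{equation}\label{edge}
\theta(x_{\sigma_m0z})\notin B(\e)\theta(x_{\sigma_m1z})\quad(\forall m\,\forall z).
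\end{equation}
If $z,z'$ agree below $m$, then changing one digit at a time shows that $D(x_z,x_{z'})\le2^{1-m}$. By Lemma~\ref{hybrid}, all $x_z$ are $E_*(G)$-equivalent, so all $\theta(x_z)$ lie in one orbit $Ky$. Countably many of the analytic sets $\{z:\theta(x_z)\in B(\e/2)ky\}$, $k\in K$, cover $2^\omega$. One of them is comeager in the cylinder of some $\sigma_m$, and so contains both $\sigma_m0z$ and $\sigma_m1z$ for some $z$. This contradicts (\ref{edge}).
\end{proof}

\begin{lemma}\label{backward}
For each node $u$ and $\e>0$, there are an extension $u'$ of $u$ and a $\delta>0$ such that $v\sim_{B(\delta)}w$ implies $D(v,w)<\e$ for all nodes $v,w$ of equal length extending $u'$.
\end{lemma}

\begin{proof}
Suppose not. Write $X'=\bigcap_mX_m$ with $X_m$ dense open, and fix a compatible complete metric on $K$. We construct increasing sequences of nodes $v_m,w_m$ and open sets $O_m$ with $v_m\sim_{O_m}w_m$. Start with $v_0=w_0=u$ and $O_0=K$.

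The set $O_m$ is covered by open sets $O'$ such that, for some $\delta>0$, the set $B(\delta)O'$ has diameter $<2^{-m}$ and closure in $O_m$. By (b), there are such $O',\delta$ and extensions $v,w$ of $v_m,w_m$ with $v\sim_{O'}w$. By assumption there are strings $a,b$ with $va\sim_{B(\delta)}vb$ and $D(va,vb)\ge\e$. Put $O_{m+1}=B(\delta)O'$. Then $va\sim_{O_{m+1}}wb$. Append a common string to $va$ and $wb$ to obtain $v_{m+1},w_{m+1}$ whose cylinders lie in $X_m$.

Let $x=\bigcup_mv_m$, $y=\bigcup_mw_m$ and $\{k\}=\bigcap_mO_m$. Then $x,y\in X'$. For each $m$ there is a $t$ with $v_mt,w_mt\in X'$ and $\theta(v_mt)\in O_m\theta(w_mt)$. By continuity, $\theta(x)=k\theta(y)$, so $xE_*(G)y$. But if $n$ is the length of the node $v$ used at any stage, then $D(x,x*_ny)\ge D(va,vb)\ge\e$. This contradicts Lemma~\ref{hybrid}.
\end{proof}

\begin{theorem}\label{extract}
Let $G,K$ be Polish groups and $Y$ a Polish $K$-space. Suppose that $E(G)\res C\le_BE_K^Y$ for each compact $C\subseteq G^\omega$. Then over every filtration of $G$ there is a system from $G$ to $K$ satisfying {\rm(S0)} and {\rm(S2)}.

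If $K=c(H)$ acts on $Y=H^\omega$ by left multiplication, the system can be taken to be an asymptotic embedding.
\end{theorem}

\begin{proof}
Take the $Q_n$ finite. The sequences of partial products of elements of $X$ form a compact set, so a reduction $\theta$ as above exists.

We construct nodes $u_j$, strings $w_j$ with $u_{j+1}=u_j1w_j$, a decreasing sequence $\delta_j>0$, and the maps $s_j$. We require that $u_j$ has length at least $j$, that $\pi(u_j)=1$, and that
\begin{equation}\label{good}
D(v,w)<\delta_j\Rightarrow v\sim_{B(2^{-j})}w,\qquad v\sim_{B(\delta_j)}w\Rightarrow D(v,w)<2^{-j}
\end{equation}
for all nodes $v,w$ of equal length extending $u_j$. When $Y=H^\omega$, we also require
\begin{equation}\label{coord}
d(\theta(x)(l),\theta(y)(l))<2^{-j}\quad\mbox{for $l\le j$ and $x,y\in X'$ extending $u_j$.}
\end{equation}
By Lemmas~\ref{forward} and~\ref{backward}, every node has an extension with these properties.

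Suppose that $u_j$ and $s_0,\dots,s_{j-1}$ are defined. Choose $0<\eta_j\le2^{-j}$ such that $s(a)B(\eta_j)s(a)^{-1}\subseteq B(2^{-j})$ for all words $a$ of length $j$. For $g\in F_j$, let $O_g=B(2^{-i})$, where $i\le j$ is largest with $|g|<\delta_i$, and let $O_g=K$ if there is no such $i$. Then $u_jg\sim_{O_g}u_j1$. Apply (b) successively to the elements $g\ne1$ of $F_j$. We obtain elements $s_j(g)\in O_g$ and one string $w_j$ such that
\begin{equation}\label{step}
u_jgw_j\sim_{B(\eta_j)s_j(g)}u_j1w_j\quad(\forall g\in F_j),
\end{equation}
where $s_j(1)=1$. Lengthen $w_j$ so that $u_{j+1}$ meets the requirements. This completes the construction, and (S0) holds since $s_j(g)\in O_g$.

For a word $a$ of length $n\ge j$ which starts after $j$, put
$$\hat a=u_j\,a(j)\,w_j\cdots a(n-1)\,w_{n-1}.$$
As $\pi(w_i)=1$ for all $i$, we have $D(\hat a,\hat b)=D(a,b)$. Replace $a(j),a(j+1),\dots$ by $1$ in this order. By (\ref{step}), $\hat a\sim_Ou_n$, where
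$$O=\prod_{i=j}^{n-1}B(\eta_i)s_i(a(i))\subseteq B(2^{1-j})s(a)$$
by the choice of the $\eta_i$. Therefore
\begin{equation}\label{approx}
\hat a\sim_{O'}\hat b\quad\mbox{for }O'=B(2^{1-j})s(a)s(b)^{-1}B(2^{1-j}).
\end{equation}

Given $i$, take $j\ge i$ with $2^{2-j}\le\delta_i/2$. If $|s(a)s(b)^{-1}|<\delta_i/2$, then $O'\subseteq B(\delta_i)$, so $D(a,b)<2^{-i}$ by (\ref{good}). This proves (S2).

Now let $K=c(H)$ and $Y=H^\omega$. If $a,b$ start after $j$ and $D(a,b)<\delta_j$, then $\hat a\sim_{B(2^{-j})}\hat b$. The action is free, so $B(2^{-j})$ meets the set $O'$ of (\ref{approx}). Hence $|s(a)s(b)^{-1}|<5\cdot2^{-j}$, which proves (S1). Finally, (\ref{coord}) and (\ref{step}) give $|s_j(g)(l)|<2^{1-j}$ for $l\le j$, which proves (S3).
\end{proof}

\subsection{From systems to reductions}

\begin{proposition}\label{build}
If there is an asymptotic embedding $(s_j)$ of $G$ into $c(H)$, then $E(G)\res C\le_BE(H)$ for each compact $C\subseteq G^\omega$.
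\end{proposition}

\begin{proof}
For $x\in C$, replace $x(n)$ by the first point within $2^{-n}$ of it in a suitable finite subset of $\Gamma$, and then pass to increments. This reduces $E(G)\res C$ to $E_*(G)\res\prod_nP_n$ for some finite sets $P_n\subseteq\Gamma$.

We choose increasing sequences $(l_n),(j_n)$ recursively. For $a\in\prod_{i<n}P_i$, write $t(a)=s_{j_0}(a(0))\cdots s_{j_{n-1}}(a(n-1))$. At stage $n$, let $a,a'$ range over the finite set $\prod_{i<n}P_i$. Choose $l_n$ so that
\begin{enumerate}
\item[(i)] $d(\gamma(l),\gamma(l_n))<2^{-n}$ for all $\gamma=t(a)t(a')^{-1}$ and $l\ge l_n$.
\end{enumerate}
Then choose $j_n$ so large that $P_n\subseteq F_{j_n}$ and the following hold:
\begin{enumerate}
\item[(ii)] for $g,g'\in P_n$ and $l\le l_n$, the $l$-th coordinates of $t(ag)$ and $t(a)$ are $2^{-n}$-close in a fixed complete metric on $H$, and those of $t(ag)t(a'g')^{-1}$ and $t(a)t(a')^{-1}$ are $2^{-n}$-close in $d$;
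\item[(iii)] there is a $\delta_n>0$ such that, for all words $b,b'$ of equal length starting after $j_n$, if one of the numbers $D(ab,ab')$ and $|t(a)s(b)s(b')^{-1}t(a)^{-1}|$ is $<\delta_n$, then the other is $<2^{-n}$.
\end{enumerate}
Here (ii) is possible by (S3). Clause (iii) is possible by (S1) and (S2), as only finitely many conjugations are involved.

For $x\in\prod_nP_n$, define $\tilde x\in c(H)^\omega$ by $\tilde x(n)=s_{j_n}(x(n))$. By (iii), $D(x,x*_my)\to0$ iff $D(\tilde x,\tilde x*_m\tilde y)\to0$. Applying Lemma~\ref{hybrid} in $G$ and in $c(H)$, we see that $xE_*(G)y$ iff the sequence $\gamma_n=t(x\res n)t(y\res n)^{-1}$ converges in $c(H)$.

By (ii), the limit $\Theta(x)=\lim_nt(x\res n)$ exists in $H^\omega$ and is continuous in $x$. Moreover, $\gamma=\Theta(x)\Theta(y)^{-1}$ satisfies $d(\gamma_n(l),\gamma(l))\le2^{1-n}$ for $l\le l_n$. If $(\gamma_n)$ converges in $c(H)$, its limit is $\gamma$, so $\gamma\in c(H)$. Conversely, (i) gives
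$$d(\gamma_n(l),\gamma(l))\le3\cdot2^{-n}+d(\gamma(l_n),\gamma(l))\quad(l\ge l_n),$$
so $\gamma\in c(H)$ implies that $\gamma_n\to\gamma$ uniformly. Thus $\Theta$ is a reduction.
\end{proof}

\begin{lemma}\label{line}
There is a compact $C\subseteq\R^\omega$ such that $E(\R)\le_BE(\R)\res C$.
\end{lemma}

\begin{proof}
For each $m$, define bounded smooth functions of $a=(a_n)\in\R^\omega$ by downward recursion:
$$y_{m,m+1}=0,\qquad y_{m,n}(a)=\chi_{m,n}(a_n)\,(a_n+y_{m,n+1}(a))\quad(n\le m).$$
Here $\chi_{m,n}:\R\to[0,1]$ is smooth, has compact support, equals $1$ on $[-m,m]$, and satisfies $|\chi_{m,n}'(t)|\,(|t|+\sup|y_{m,n+1}|)\le2^{-m}$. It exists because $\int_1^\infty dt/t=\infty$.

For $n\le m$, the derivative $\partial y_{m,0}/\partial a_n$ differs from $\prod_{k\le n}\chi_{m,k}(a_k)$ by at most $2^{-m}$. Integrating along the segment from $b$ to $a$, we get
$$\Big|y_{m,0}(a)-y_{m,0}(b)-\sum_{n\le m}w_{m,n}(a_n-b_n)\Big|\le2^{-m}\sum_{n\le m}|a_n-b_n|,$$
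where $1\ge w_{m,0}\ge\cdots\ge w_{m,m}\ge0$. For fixed $a,b,n$, we have $w_{m,n}=1$ for large $m$. By Abel summation, if $\sum_n(a_n-b_n)$ converges, then $y_{m,0}(a)-y_{m,0}(b)$ tends to its sum.

For $x\in\R^\omega$, put $\bar x(m)=y_{m,0}(a)$, where $x$ is the sequence of partial sums of $a$. Then $x-x'$ converges iff $\bar x-\bar x'$ converges and $(x-\bar x)-(x'-\bar x')$ tends to $0$. With $r$ as in (\ref{r}), let
$$\Theta(x)(2m)=\bar x(m),\qquad\Theta(x)(2m+1)=\bar x(m)+r(x-\bar x)(m).$$
Then $\Theta$ reduces $E(\R)$ to itself, and each coordinate of $\Theta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{extract} and Proposition~\ref{build} give $(1)\Leftrightarrow(2)$, and $(3)\Rightarrow(1)$ is trivial. A connected locally compact TSI Polish group is the product of some $\R^n$ and a compact group (cf.~\cite[\S6.3]{DZ}). For any such product, Lemma~\ref{line} reduces $E(G)$ to its restriction to a compact set, so $(1)\Rightarrow(3)$. The last assertion is Theorem~\ref{counter} below.
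\end{proof}

\section{Grid-free Polish groups}

Let $(h_{m,i})_{m\in\omega,\,i\le N}$ be an array in a Polish group $H$ with $h_{m,0}=1$ for all $m$. For $p\in\{0,\dots,N\}^n$, put $h_p=h_{0,p(0)}\cdots h_{n-1,p(n-1)}$. Call $p,q$ \textit{adjacent} if they have the same length and $|p(m)-q(m)|\le1$ for all $m$.

\begin{definition}\label{grid}
The array is a \textit{$\delta$-grid} if $|h_ph_q^{-1}|<\delta$ for all adjacent $p,q$. Its \textit{rows} are the sequences $(h_{m,i})_m$, and its \textit{top row} is $(h_{m,N})_m$. We say that $H$ is \textit{grid-free} if $h_m\to1$ whenever, for every $\delta>0$, some tail of $(h_m)$ is the top row of a $\delta$-grid.
\end{definition}

Restricting $m$ to an infinite set turns a $\delta$-grid into a $\delta$-grid. The arrays $h_{m,i}=(i/N)e_m$ show that $c_0$ is not grid-free. Continuous homomorphisms are uniformly continuous, so closed subgroups and countable products of grid-free groups are grid-free.

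Following~\cite{DZtsi}, $H$ is \textit{strongly NSS} if there is a neighborhood $V$ of $1$ such that every sequence $(g_n)$ not tending to $1$ has a product $g_{n_0}\cdots g_{n_k}\notin V$ with $n_0<\cdots<n_k$. Examples are Lie groups and Banach spaces not containing $c_0$.

\begin{proposition}
Every strongly NSS Polish group is grid-free.
\end{proposition}

\begin{proof}
Let $B(2\delta)\subseteq V$. We show by induction that each row of a $\delta$-grid tends to $1$. Suppose that row $i$ does and row $i+1$ does not. Passing to a subsequence, we may assume that $\sum_m|h_{m,i}|<\delta$ and $\inf_m|h_{m,i+1}|>0$. Each finite ordered product of entries of row $i+1$ is within $\delta$ of the corresponding product from row $i$. So it lies in $V$, a contradiction.
\end{proof}

Let $\X$ be a separable reflexive Banach space, and $\Iso(\X)$ the group of its surjective linear isometries with the strong operator topology. This group may have small subgroups, and the preceding induction would lose a fixed amount at each row. We avoid this loss by a fixed point argument. The first lemma uses dentability in the spirit of~\cite{Meg1}, where the weak and strong operator topologies are shown to agree on $\Iso(\X)$.

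\begin{lemma}\label{dent}
Let $w\in\X$ and $h_{m,i}\in\Iso(\X)$ for $m\in\omega$, $i\le k$. If $\frac1{k+1}\sum_{i\le k}h_{m,i}w\to w$ weakly, then $h_{m,i}w\to w$ in norm for each $i$.
\end{lemma}

\begin{proof}
Let $O=\Iso(\X)w$ and $\e>0$. Bounded subsets of a reflexive space have slices of arbitrarily small diameter (cf.~\cite[Chapter 5]{BL}). So there are a real functional $f$ and a $\tau>0$ such that $\{v\in O:f(v)>\sup_Of-\tau\}$ has diameter $<\e$. Composing $f$ with an isometry, we may assume that $f(w)>\sup_Of-\tau/(k+1)$. For large $m$, the average of the numbers $f(h_{m,i}w)$ also exceeds this bound. Then every $h_{m,i}w$ lies in the slice, and so does $w$.
\end{proof}

\begin{lemma}\label{fixed}
Let $(h_{m,i})_{m\in\omega,\,i\le N}$ be an array in $\Iso(\X)$ with $h_{m,0}=1$. Let $\xi\in\X$, and suppose that $\|h_ph_q^{-1}\xi-\xi\|\le\eta$ for all adjacent $p,q$. Then there is a $v$ with $\|v-\xi\|\le\eta$ such that, along a subsequence of $m$'s, $h_{m,i}v\to v$ in norm for all $i\le N$.
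\end{lemma}

\begin{proof}
Give the set of contractions of $\X$ the weak operator topology. It is compact and metrizable, and multiplication is separately continuous. Passing to a subsequence, assume that $h_{m,i}\to A_i$ and $h_{m,i}^{-1}\to A_i'$. Let $M$ be the space of all $v$ such that $h_{m,i}v\to v$ in norm for all $i$. Let $\Sigma$ be the compact convex semigroup of contractions fixing $M$ pointwise. It contains all $A_i$ and $A_i'$.

Let $\Omega_m$ be the closed convex hull of the operators $h_ph_q^{-1}$, where $p,q$ are adjacent and vanish below $m$. Put $\Omega=\bigcap_m\Omega_m$. Then $1\in\Omega$, and $\|T\xi-\xi\|\le\eta$ for $T\in\Omega$. If $|i-i'|\le1$, then $h_{m,i'}\Omega_{m+1}h_{m,i}^{-1}\subseteq\Omega_m$. Hence
\begin{equation}\label{cluster}
\mbox{for $T\in\Omega$, each cluster point of $(h_{m,i'}Th_{m,i}^{-1})_m$ lies in $\Omega$.}
\end{equation}

Call $(L,R)\in\Sigma^2$ \textit{admissible} if $L\Omega R\subseteq\Omega$. By induction on $k\le N$ we find an admissible pair such that, for all $i\le k$, $v\in\X$ and $f\in\X^*$,
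\begin{equation}\label{ind}
h_{m,i}Rv\to Rv\quad\mbox{and}\quad fLh_{m,i}\to fL\quad\mbox{in norm.}
\end{equation}
For $k=0$ take $(1,1)$. Suppose that $(L,R)$ works for some $k<N$.

The set $\mathcal R=\{R':(L,R')\mbox{ is admissible}\}$ is nonempty, compact and convex. Let $i\le k+1$, and choose $i'\le k$ with $|i-i'|\le1$. For $T\in\Omega$, let $T'$ be a cluster point as in (\ref{cluster}). The second half of (\ref{ind}) gives $LT'=LTA_i'$. So $LTA_i'R'=LT'R'\in\Omega$ for $R'\in\mathcal R$. Thus $A_i'\mathcal R\subseteq\mathcal R$. By the Markov--Kakutani theorem, left multiplication by the average of $A_0',\dots,A_{k+1}'$ fixes some $R_1\in\mathcal R$. By Lemma~\ref{dent}, $h_{m,i}^{-1}R_1v\to R_1v$ in norm for all $v$ and $i\le k+1$. This is the first half of (\ref{ind}) for $k+1$.

Now let $\mathcal L=\{L':(L',R_1)\mbox{ is admissible}\}$. For $i\le k+1$ and $T\in\Omega$, a cluster point $T'$ of $(h_{m,i}Th_{m,i}^{-1})_m$ satisfies $T'R_1=A_iTR_1$. Hence $\mathcal LA_i\subseteq\mathcal L$. Take an $L_1\in\mathcal L$ fixed under right multiplication by the average of $A_0,\dots,A_{k+1}$. Lemma~\ref{dent}, applied in $\X^*$, gives the second half of (\ref{ind}) for $k+1$.

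Finally, take a pair $(L,R)$ for $k=N$ and put $v=R\xi$. Then $v\in M$, so $v=LR\xi$. As $LR\in\Omega$, we have $\|v-\xi\|\le\eta$.
\end{proof}

\begin{theorem}
For every separable reflexive space $\X$, the group $\Iso(\X)$ is grid-free.
\end{theorem}

\begin{proof}
Let $(h_m)$ be as in Definition~\ref{grid}, and suppose that $\|h_m\xi-\xi\|>3\eta>0$ for infinitely many $m$. Choose $\delta$ so that $|h|<\delta$ implies $\|h\xi-\xi\|\le\eta$, and restrict a corresponding $\delta$-grid to these $m$. Lemma~\ref{fixed} gives a subsequence along which $\limsup\|h_m\xi-\xi\|\le2\eta$, a contradiction.
\end{proof}

Locally compact and non-archimedean Polish groups embed as closed subgroups of $U(\ell_2)$, so they are grid-free.

\section{The Rigid Theorem}

\subsection{Borel irreducibility}

Fix an asymptotic embedding $(s_j)$ of $G$ into $c(H)$, and put $S_j(g)=s_j(g)(\infty)$. Then $(S_j)$ is a system from $G$ to $H$ satisfying (S1). For $\lambda=(g_1,\dots,g_k)\in\Gamma^k$ and an increasing tuple $J=(j_1,\dots,j_k)$ of large integers, put
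$$S_J(\lambda)=S_{j_1}(g_1)\cdots S_{j_k}(g_k),\qquad\nu(\lambda)=\limsup_{j_1}\cdots\limsup_{j_k}|S_J(\lambda)|.$$

\begin{lemma}\label{chain}
For each $\e>0$ there is a $\delta>0$ with the following property. If $g_1,\dots,g_n\in\Gamma$ satisfy $|g_i|<\delta$ and $\nu(g_1,\dots,g_i)<\delta$ for all $i\le n$, then $|g_1\cdots g_n|<\e$.
\end{lemma}

\begin{proof}
Let $\delta_0,j$ be given by (S2) for $\e$. By (S0), choose $\delta<\delta_0/2$ such that $|g|<\delta$ implies $|s_i(g)|<\delta_0/2$ for large $i$. Choose $j\le j_1<\cdots<j_n$ one after another, each sufficiently large, and put $\gamma_i=s_{j_1}(g_1)\cdots s_{j_i}(g_i)$. By the hypothesis on $\nu$, this makes $|\gamma_i(\infty)|<\delta$ for all $i$.

We can also keep $|\gamma_i|<\delta_0$. Indeed, $|\gamma_{i-1}(l)|<\delta$ for all but finitely many $l$, and for these $l$ we have $|\gamma_i(l)|<\delta+\delta_0/2$. At the remaining coordinates, (S3) makes $\gamma_i$ as close to $\gamma_{i-1}$ as we wish. So $|\gamma_n|<\delta_0$, and we apply (S2) with $b$ trivial.
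\end{proof}

Call $\lambda\in\Gamma^k$ a \textit{loop} if $\pi(\lambda)=1$. Call tuples $J_0,J_1,\dots$ \textit{successive} if $\max J_m<\min J_{m+1}$ for all $m$.

\begin{lemma}\label{loops}
For each $\e>0$ there is an open subgroup $G'$ of $G$ with the following property. Let $\lambda^1,\dots,\lambda^r$ be loops of length $k$ with entries in $G'$, and let $(J_m)$ be successive $k$-tuples. After finitely many $m$ are discarded, the sequences $(S_{J_m}(\lambda^1))_m,\dots,(S_{J_m}(\lambda^r))_m$ are rows of one $\e$-grid, the last of them being its top row.
\end{lemma}

\begin{proof}
Take $\delta$ from (S1), and let $G'$ be generated by $B(\delta)$. Each element of $\Gamma\cap G'$ is joined to $1$ by a finite sequence in $\Gamma$ with consecutive distances $<\delta$. A loop is determined by its partial products, and we can move these along such sequences. So there are loops $\lambda_0,\dots,\lambda_N$ of length $k$ with $D(\lambda_i,\lambda_{i+1})<\delta$, which begin with the trivial loop, pass through all the given loops, and end with $\lambda^r$.

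Put $h_{m,i}=S_{J_m}(\lambda_i)$ for large $m$. Since each loop has product $1$, adjacent $p,q$ correspond to words at $D$-distance $<\delta$. By (S1), the array is an $\e$-grid.
\end{proof}

As in~\cite{DZtsi}, the homomorphism will be the pointwise limit of the maps $S_j$.

\begin{theorem}\label{hom}
Let $H$ be grid-free. If $E(G)\res C\le_BE(H)$ for every compact $C\subseteq G^\omega$, then there is a uniformly light homomorphism $\phi:G_0\to H$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{extract} to a filtration for which $\Gamma_0=\Gamma\cap G_0$ is dense in $G_0$. Let $\lambda$ be a loop in $\Gamma_0$. Every open subgroup contains $G_0$. So Lemma~\ref{loops} and grid-freeness give $S_{J_m}(\lambda)\to1$ for all successive $(J_m)$. Hence
\begin{equation}\label{null}
S_J(\lambda)\to1\quad\mbox{as }\min J\to\infty.
\end{equation}

Fix $g\in\Gamma_0$, and put $c_{j,k}=S_j(g)S_k(g^{-1})$ for $j<k$. Then
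$$S_j(g)S_{j'}(g)^{-1}=c_{j,k}c_{j',k}^{-1},\qquad S_k(g^{-1})^{-1}S_{k'}(g^{-1})=c_{j,k}^{-1}c_{j,k'}.$$
By (\ref{null}), the first identity gives one Cauchy condition for $(S_j(g))$. The second, applied to $g^{-1}$, gives the other. So $\phi(g)=\lim_jS_j(g)$ exists.

Applying (\ref{null}) to $(g,g^{-1})$ and $(g,g',(gg')^{-1})$, we see that $\phi$ is a homomorphism on $\Gamma_0$. It is continuous by (S0), so it extends to $G_0$. For $g_1,\dots,g_i\in\Gamma_0$ we have $\nu(g_1,\dots,g_i)=|\phi(g_1\cdots g_i)|$. By Lemma~\ref{chain} and density, $\phi$ is uniformly light.
\end{proof}

\begin{remark}
If $\phi$ is uniformly light, then $B(\delta)\cap\ker(\phi)$ generates a subgroup inside $B(\e)$, so $\ker(\phi)$ is non-archimedean. Conversely, suppose that the domain is locally compact and $\phi$ is not uniformly light. Take chains witnessing this with $\delta\to0$, and stop them when they first leave a small ball with compact closure. A Hausdorff limit of these chains is a nontrivial connected subset of $\ker(\phi)$.
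\end{remark}

\subsection{Borel reducibility}

The next proposition and Theorem~\ref{hom} together prove Theorem~\ref{B}. Recording the increments by means of an arc is an idea from~\cite[\S6.1]{DZ}.

\begin{proposition}\label{converse}
Let $G,H$ be Polish groups with $G$ TSI, and let $\phi:G\to H$ be uniformly light. Then $E(G)\le_BE(H)$ in each of the following cases:
\begin{enumerate}
\item[(1)] $[0,1]$ embeds in $G$;
\item[(2)] $H$ is TSI and $[0,1]$ embeds in $H$;
\item[(3)] $[0,1]$ embeds in the centralizer of $\phi(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (2) and (3), let $f:[0,1]\to H$ be the given embedding. In case (1), let $f=\phi\circ\iota$, where $\iota$ embeds $[0,1]$ in $G$. Put $f_g(t)=\phi(g)f(t)\phi(g)^{-1}$. In every case the family $(f_g)_{g\in G}$ is uniformly equicontinuous. Moreover, for each $\e>0$,
\begin{equation}\label{diam}
\inf\{{\rm diam}\,f_g([t',t'']):g\in G,\ t''-t'\ge\e\}>0.
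\end{equation}
This is clear in cases (2) and (3). In case (1), the path $t\mapsto g\iota(t)\iota(t')^{-1}g^{-1}$ on $[t',t'']$ starts at $1$, and the norm of its endpoint is bounded below in terms of $\e$. Applying uniform lightness to a fine subdivision gives (\ref{diam}).

For $x\in G^\omega$, let $r_x=r((x(n)^{-1}x(n+1))_n)$, with $r$ as in (\ref{r}). Put $t^x_{n,i}=\min\{r_x(n),i/(n+1)\}$ for $i\le n+1$. Let $\Theta(x)$ list the elements $\phi(x(n))f(t^x_{n,i})$ in the lexicographic order of $(n,i)$.

Given $x,y$, put $z_n=x(n)y(n)^{-1}$. The entries of $\Theta(x)\Theta(y)^{-1}$ are
\begin{equation}\label{entries}
f_{x(n)}(t^x_{n,i})\,f_{x(n)}(t^y_{n,i})^{-1}\,\phi(z_n).
\end{equation}
As $G$ is TSI, $r_x(n)-r_y(n)\to0$ iff $d(z_n,z_{n+1})\to0$. So if $(z_n)$ converges, then (\ref{entries}) converges by equicontinuity.

Conversely, suppose that (\ref{entries}) converges. Taking $i=0$ shows that $(\phi(z_n))$ converges. Hence $d(f_{x(n)}(t^x_{n,i}),f_{x(n)}(t^y_{n,i}))\to0$ uniformly in $i$. By equicontinuity, the image under $f_{x(n)}$ of the interval between $r_x(n)$ and $r_y(n)$ has diameter tending to $0$. By (\ref{diam}), $r_x(n)-r_y(n)\to0$, so $|z_n^{-1}z_{n+1}|\to0$. Uniform lightness, applied to the factors $z_i^{-1}z_{i+1}$ of $z_n^{-1}z_m$, now shows that $(z_n)$ is Cauchy. Thus $xE(G)y$.
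\end{proof}

\subsection{Applications on the unitary group}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $E(G)\le_BE(U(\ell_2))$, and take an asymptotic embedding of $G$ into $c(U(\ell_2))$. Passing to a subsequence, assume that $S_j(g)$ converges weakly to a contraction $A(g)$ for each $g\in\Gamma$. For $\lambda=(g_1,\dots,g_k)$ put $A(\lambda)=A(g_1)\cdots A(g_k)$. This is the iterated weak limit of $S_J(\lambda)$.

Fix $\e>0$ and take $\delta$ from Lemma~\ref{chain}. Choose a finite $\Xi\subseteq\ell_2$ and an $\eta>0$ such that $|h|<\delta/2$ whenever $\|h\xi-\xi\|\le4\eta$ for all $\xi\in\Xi$. Choose $\e'$ such that $|h|<\e'$ implies $\|h\xi-\xi\|\le\eta$ for $\xi\in\Xi$. Let $G'$ be the open subgroup given by Lemma~\ref{loops} for $\e'$, and put
$$M=\{v\in\ell_2:A(\lambda)v=v\mbox{ for all loops $\lambda$ in }\Gamma\cap G'\}.$$

Given finitely many such loops, pad them with $1$'s to a common length. Choose successive $(J_m)$ so that $S_{J_m}(\lambda)\to A(\lambda)$ weakly for each of them. By Lemmas~\ref{loops} and~\ref{fixed}, each $\xi\in\Xi$ is within $\eta$ of a vector fixed by these $A(\lambda)$. By weak compactness, there is a $v_\xi\in M$ with $\|v_\xi-\xi\|\le\eta$.

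Next we show that $M$ is invariant. If $T$ is a contraction of $\ell_2$, $Tw=v$ and $\|w\|\le\|v\|$, then $w=T^*v$. Let $v\in M$, $g\in\Gamma\cap G'$, and let $\lambda$ be a loop in $\Gamma\cap G'$. Then $A(g^{-1})$ sends both $A(g)v$ and $A(\lambda)A(g)v$ to $v$. So these two vectors are equal, and $A(g)v\in M$.

The loops of lengths $2$ and $3$ now show that $\rho(g)=A(g)\res M$ is a representation of $\Gamma\cap G'$ by contractions, hence by unitaries. It is continuous by (S0), so it extends to $G'$. As $\rho(g)$ preserves norms, $S_j(g)v\to\rho(g)v$ in norm for $v\in M$.

Let $g_1,\dots,g_n\in\Gamma\cap G'\cap B(\delta)$, and suppose that $\|\rho(g_1\cdots g_i)v_\xi-v_\xi\|<\eta$ for all $i\le n$ and $\xi\in\Xi$. The norm convergence just noted gives $\nu(g_1,\dots,g_i)\le\delta/2$. So $|g_1\cdots g_n|<\e$ by Lemma~\ref{chain}. By density, the bound $\le\e$ holds without assuming that $g_i\in\Gamma$.

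Since $G'$ is open, $\rho$ induces a continuous unitary representation of $G$ on a separable space, whose restriction to $G'$ contains $\rho$. The direct sum of these representations over $\e=1,1/2,1/3,\dots$ is uniformly light. Adding a trivial summand, we may assume that it acts on $\ell_2$.

Conversely, let $G$ be TSI and $\rho$ uniformly light. Apply Proposition~\ref{converse}(3) to $\rho\oplus1$ and the arc $t\mapsto1\oplus e^{it}$. The assertion on $\ell_p$ follows from the next corollary, because $\ell_p$ embeds in $U(\ell_2)$ as a topological group iff $p\le2$ (cf.~\cite{AMM,Meg0}).
\end{proof}

\begin{corollary}
For a separable Banach space $\X$, we have $E(\X)\le_BE(U(\ell_2))$ iff $\X$ embeds in $U(\ell_2)$ as a topological group.
\end{corollary}

\begin{proof}
An embedding has closed range, so it gives a reduction. Conversely, let $\rho$ be a uniformly light unitary representation of $\X$. Define $\rho'$ on $L^2([0,1];\ell_2)$ by $(\rho'(x)f)(t)=\rho(tx)f(t)$. If $\rho'(x_n)\to1$, then $t\mapsto\rho(tx_n)$ tends to $1$ in measure. Every $t\in[0,1/2]$ is a difference of two points of any subset of $[0,1]$ of measure $>3/4$. So $\rho(tx_n)\to1$ uniformly for $t\in[0,1/2]$, and uniform lightness gives $x_n/2\to0$. Thus $\rho'$ is an embedding.
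\end{proof}

\section{CLI Polish groups and the balanced rank}

\subsection{The balanced rank}

We recall a definition from~\cite{AP}. For open neighborhoods $V,U$ of $1$ in $G$, put $\rk(V,U)=0$ if $U\subseteq V$. Otherwise, $\rk(V,U)$ is the least ordinal $\beta$ for which some open $W\ni1$ satisfies $\rk(V,gWg^{-1})<\beta$ for all $g\in U$. It is $\infty$ if there is no such $\beta$. Put $\rk(G)=\sup_V(\rk(V,G)+1)$. The group is \textit{$\alpha$-balanced} if $\rk(G)\le\alpha$.

By~\cite[\S\S2--3]{AP}, $\rk(V,U)$ increases with $U$, decreases with $V$, and is invariant under simultaneous conjugation. It does not increase when $V$, $U$ and the ambient group are intersected with a subgroup.

\begin{lemma}\label{rank}
If there is a system from $G$ to $K$ satisfying {\rm(S0)} and {\rm(S2)}, then $\rk(G)\le\rk(K)$.
\end{lemma}

\begin{proof}
Given $\e$, take $\delta,j$ from (S2), and put $V=B(2\e)\subseteq G$ and $W=B(\delta)\subseteq K$. For open identity neighborhoods $U\subseteq G$ and $N\subseteq K$, say that $U$ \textit{matches} $N$ if $s_i(U\cap F_i)\subseteq N$ for all large $i$. By (S0), every $N$ is matched by some $U$. We claim that, if $U$ matches $N$ and $a$ is a word starting after $j$, then
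$$\rk(V,pUp^{-1})\le\rk(W,kNk^{-1}),\quad\mbox{where }p=\pi(a),\ k=s(a).$$
Taking $U=G$, $N=K$ and $a$ trivial then proves the lemma.

We induct on the right side $\beta$, which we may assume to be an ordinal. If $\beta=0$, then $ks_i(g)k^{-1}\in W$ for $g\in U\cap\Gamma$ and large $i$. By (S2), $|pgp^{-1}|<\e$. By density, $pUp^{-1}\subseteq V$.

If $\beta>0$, there is an $N'$ such that $\rk(W,khN'h^{-1}k^{-1})<\beta$ for all $h\in N$. Let $U''$ match $N'$, and take a symmetric open $U'\ni1$ with $(U')^3\subseteq U''$. Given $g\in U$, pick $g'\in U\cap\Gamma$ with $g\in g'U'$. Then $gU'g^{-1}\subseteq g'U''g'^{-1}$. Extend $a$ by $1$'s and then by $g'$ at a large index $i$, so that $s_i(g')\in N$. The inductive hypothesis gives
$$\rk(V,pgU'g^{-1}p^{-1})\le\rk(V,pg'U''g'^{-1}p^{-1})<\beta.$$
So $pU'p^{-1}$ witnesses that $\rk(V,pUp^{-1})\le\beta$.
\end{proof}

\begin{lemma}\label{rankc}
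For every Polish group $G$, we have $\rk(c(G))\le\rk(G)$.
\end{lemma}

\begin{proof}
Fix $\e>0$, and put $V=B(\e/2)\subseteq G$ and $\mathcal V=B(3\e)\subseteq c(G)$. Call an open $U\ni1$ in $G$ \textit{safe} if $U\subseteq gB(\eta)g^{-1}$ for some $g,\eta$ with $|g|+\eta<\e$. Neighborhoods inside $V$ are safe, and safe sets lie in $B(2\e)$.

If $U$ is safe, there is an open $W\ni1$ such that $uWu^{-1}$ is safe for all $u\in U$. Indeed, take $W=gB(\eta')g^{-1}$ with $|g|+\eta+\eta'<\e$. For $u=gbg^{-1}$ with $|b|<\eta$, we have $uWu^{-1}=gbB(\eta')(gb)^{-1}$.

We prove the following by induction on $\beta$. Let $\mathcal U\ni1$ be open in $c(G)$. Suppose that each coordinate projection of $\mathcal U$ is contained in one of finitely many open sets $U_1,\dots,U_r$, and that each $U_i$ is safe or has $\rk(V,U_i)\le\beta$. Then $\rk(\mathcal V,\mathcal U)\le\beta$.

For $\beta=0$ this is clear. Let $\beta>0$. There is an open $W'\ni1$ such that, for all $i$ and $g\in U_i$, the set $gW'g^{-1}$ is safe or has $\rk(V,gW'g^{-1})<\beta$. Take a symmetric open $W\ni1$ with $W^3\subseteq W'$, and an open $\mathcal W\ni1$ in $c(G)$ whose projections lie in $W$.

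Let $\gamma\in\mathcal U$. As $\gamma$ converges, finitely many of the sets $\gamma(m)W$ cover its range. If $\gamma(n)\in\gamma(m)W$, then $\gamma(n)W\gamma(n)^{-1}\subseteq\gamma(m)W'\gamma(m)^{-1}$. So $\gamma\mathcal W\gamma^{-1}$ satisfies the hypothesis for some ordinal below $\beta$. This completes the induction.

In particular, $\rk(\mathcal V,c(G))\le\rk(V,G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
$(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ follows from Lemma~\ref{rankc}. Theorem~\ref{extract} and Lemma~\ref{rank} give $(3)\Rightarrow(1)$.
\end{proof}

\subsection{Examples of $\alpha$-l.m.-unbalanced groups}

For $x,y\in G^\omega$ and open $\mathcal V\ni1$ in $c(G)$, write $x\leftrightarrow^0_{\mathcal V}y$ if $x\in\overline{\mathcal Vy}$ and $y\in\overline{\mathcal Vx}$. For $\beta>0$, write $x\leftrightarrow^\beta_{\mathcal V}y$ if for each open $\mathcal W\ni1$ there are $\gamma,\gamma'\in\mathcal V$ such that $\gamma x\leftrightarrow^{\beta'}_{\mathcal W}\gamma'y$ for all $\beta'<\beta$. These relations increase with $\mathcal V$ and are invariant under right translation. By~\cite[\S5.3]{DZ}, $G$ is \textit{$\alpha$-l.m.-unbalanced} iff $z\leftrightarrow^\alpha_{c(G)}1$ for some $z\notin c(G)$.

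\begin{proof}[Proof of Theorem~\ref{E}]
We first recall, following~\cite{malicki,AP}, that there are non-archimedean CLI Polish groups $P_\alpha$ with proper open subgroups $V_\alpha$ such that $\rk(V_\alpha,P_\alpha)\ge\alpha$. Start with $P_0=\Z_2$ and $V_0$ trivial. Let $P_{\alpha+1}=P_\alpha^\Z\rtimes\Z$ and $V_{\alpha+1}=\{\chi\in P_\alpha^\Z:\chi(0)\in V_\alpha\}$. Every identity neighborhood has a conjugate containing the $0$-th copy of $P_\alpha$, so the rank increases. For limit $\alpha$, let $P_\alpha$ consist of the $p\in\prod_{\beta<\alpha}P_\beta$ with $p(\beta)\in V_\beta$ for all but finitely many $\beta$, and declare $V_\alpha=\prod_{\beta<\alpha}V_\beta$ open. In both cases the new group has an open CLI subgroup, so it is CLI.

Now fix $\alpha$, and put $P=P_{\alpha+1}$ and $I=P/V_{\alpha+1}$. The group $G=\Z_2^I\rtimes P$ is non-archimedean, and it is CLI by~\cite[Theorem 2.2.11]{gaobook}. For $o\in I$, let $P_o$ be its stabilizer, let $e_o\in\Z_2^I$ be the indicator of $o$, and let $z_o=(e_o,1,e_o,1,\dots)\notin c(G)$. For a finite $F\subseteq I$ and an open subgroup $U$ of $P$ fixing $F$ pointwise, put
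$$\mathcal N(F,U)=c(\Z_2^{I\setminus F}\rtimes U).$$
These open subgroups form a neighborhood base of $1$ in $c(G)$. We claim that
$$\rk(P_o,U)>\beta\Longrightarrow z_o\leftrightarrow^\beta_{\mathcal N(F,U)}1.$$

If $\beta=0$, then $U\not\subseteq P_o$, so $o\notin F$. Hence $z_o=z_o^{-1}$ lies in the closure of $\mathcal N(F,U)$ in $G^\omega$. Let $\beta>0$, and let $\mathcal N(F',U')$ be given. There is a $g\in U$ with
$$\rk(P_{g^{-1}o},U')=\rk(P_o,gU'g^{-1})\ge\beta.$$
Regard $g$ as a constant sequence. By induction, $g^{-1}z_og=z_{g^{-1}o}\leftrightarrow^{\beta'}_{\mathcal N(F',U')}1$ for all $\beta'<\beta$. After right translation by $g^{-1}$, this shows that $\gamma=\gamma'=g^{-1}$ are as required. The claim with $F=\emptyset$, $U=P$ and $o=V_{\alpha+1}$ shows that $G$ is $\alpha$-l.m.-unbalanced.

For the second assertion, define $H_\alpha=P_\zeta\times\prod_{\beta<\alpha}H_\beta$ recursively, where $\zeta<\omega_1$ exceeds $\rk(H_\beta)$ for all $\beta<\alpha$. Each $H_\beta$ is a closed subgroup of $H_\alpha$ of smaller rank. By Theorem~\ref{D}, $E(H_\beta)<_BE(H_\alpha)$.
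\end{proof}

\section{Further remarks}

One would like to omit grid-freeness from Theorem~\ref{B}, and to have $(2)\Rightarrow(3)$ in Theorem~\ref{A} for all groups. Neither is possible. For $x\in G^\omega$, let $x^{[n]}$ be the stopped sequence $(x(\min\{k,n\}))_k$. Note that $xE(G)y$ iff $x^{[n]}(y^{[n]})^{-1}$ converges in $c(G)$.

\begin{example}\label{td}
Let $G$ be any Polish group, and give a countable dense subgroup $\Gamma$ the discrete topology. Let $H=\Gamma^\omega\cap c(G)$, viewed as a closed subgroup of $\Gamma^\omega\times c(G)$. Then $H$ is totally disconnected. By approximation, $E(G)$ reduces to its restriction to $\Gamma^\omega$, and $x\mapsto(x^{[n]})_n$ reduces that restriction to $E(H)$. So $E(G)\le_BE(H)$, although every continuous homomorphism $G_0\to H$ is trivial.
\end{example}

The next construction uses a discrete, weakly dense subgroup of Hilbert space. Such subgroups are well known (cf.~\cite{Ban}).

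\begin{theorem}\label{counter}
There are abelian Polish groups $G,H$ such that $E(G)\res C\le_BE(H)$ for every compact $C\subseteq G^\omega$, but $E(G)\not\le_BE(H)$.
\end{theorem}

\begin{proof}
We use additive notation. Let $(e_n)$ be the standard basis of real $\ell_2$, let $L_k={\rm span}\{e_i:i<k\}$, and let $V$ be the set of finitely supported rational vectors. Choose $r_n\in V\cap L_n$ so that each element of $V$ occurs infinitely often. Let $\Lambda$ be the group generated by the vectors $e_n+r_n$. It contains $e_0$, since $r_0=0$.

The last nonzero coordinate of a nonzero element of $\Lambda$ is an integer, so $\Lambda$ is $1$-separated. A bounded functional which is integer-valued on $\Lambda$ is integer-valued on $V$, because $e_n\to0$ weakly. So it is zero.

Let $G=\ell_2/\Lambda$ with the quotient norm, and $\Gamma=V/\Lambda$. The image $T_k$ of $L_k$ in $G$ is a torus. Put
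$$H=\{\gamma\in c(G):\forall k\,(\gamma(k)\in T_k)\}.$$
Let $C$ be compact. By approximation, $E(G)\res C$ reduces to the restriction of $E(G)$ to a product of finite subsets of $\Gamma$. Prefixing zeros and repeating terms, we may assume that $x(n)\in T_n$ for all $n$ and all $x$ under consideration. Then $x\mapsto(x^{[n]})_n$ is a reduction to $E(H)$.

For $y\in G$ with $|y|<1/2$, let $\log y\in\ell_2$ be its unique lift of norm $<1/2$. Then $\|\log y\|=|y|$. If $y\in T_k$, then $\log y\in L_k$, since every lift outside $L_k$ has norm at least $1$.

{\bf Claim.} Let $f:\Gamma\to T_k$ satisfy $|f(x)-f(y)|<1/6$ whenever $|x-y|<\delta$. If $N>1/\delta$ and $g=e_0/N+\Lambda$, then $\sum_{i<N}\log(f((i+1)g)-f(ig))=0$.

\textit{Proof of Claim.} Regard $f$ as a $\Lambda$-periodic function on $V$. For $\|x-y\|<\delta$, put $c(x,y)=\log(f(y)-f(x))$. Then $c(x,y)+c(y,z)=c(x,z)$ on triangles of diameter $<\delta$. Consider the sum of $c$ along a chain in $V$ with steps $<\delta$. It depends only on the endpoints, since two such chains can be finely subdivided and then deformed linearly into each other by small rational steps.

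For $\lambda\in\Lambda$, let $w(\lambda)$ be this sum from $0$ to $\lambda$. Then $w$ is a homomorphism into $\Lambda\cap L_k$, and $\|w(\lambda)\|\le\|\lambda\|/\delta+1$. By homogeneity, $w$ extends to a bounded linear operator. Its coordinates in a basis of the lattice $\Lambda\cap L_k$ are integer-valued on $\Lambda$, so $w=0$. The sum in the claim is $w(e_0)$.
\hfill$\Box$ of Claim.

Assume that $E(G)\le_BE(H)$. Carry out the construction of Theorem~\ref{extract} with $Q_n=\Gamma$ for all $n$. For each $j$, fix a generic $t$ and define
$$f_j(x)=\theta(u_jxw_jt)-\theta(u_j0w_jt)\in c(H)\quad(x\in\Gamma).$$
By (\ref{good}), if $j\ge4$ and $|x-y|<\delta_4$, then $|f_j(x)-f_j(y)|<1/16$. By (\ref{step}), $|f_j(x)-s_j(x)|<2^{-j}$ for $x\in F_j$. Redefine $f_j$ to equal $s_j$ on $F_j$. For $j\ge6$, the Claim then applies to $\chi\circ f_j$ with $\delta=\delta_4$, for every coordinate map $\chi:c(H)\to T_k$, $\chi(\gamma)=\gamma(l)(k)$.

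By (S2), choose $0<\e<1/10$ such that $|s(a)|\le\e$ implies $|\pi(a)|<1/2$ for words $a$ starting late enough. Take $\delta\le\delta_4$ from (S1) for this $\e$. Let $N>1/\delta$ be even, let $g=e_0/N+\Lambda$, and let $j$ be large. Put $\Delta_n(i)=s_n((i+1)g)-s_n(ig)$.

Fix $i<N$. Consider the two words whose entries from $j$ on are
$$(i+1)g,\ 0,\ (i+1)g,\ 0,\ \dots\qquad\mbox{and}\qquad ig,\ g,\ ig,\ g,\ \dots.$$
They are at $D$-distance $1/N$. By (S1), all partial sums of $\Delta_j(i)-\Delta_{j+1}(0)+\Delta_{j+2}(i)-\cdots$ have norm $<\e$, and so does each term. Thus $\log\circ\chi$ is additive along this sum, and
$$\Big\|\sum_{m<N/2}\log\chi(\Delta_{j+2m}(i))-\sum_{m<N/2}\log\chi(\Delta_{j+2m+1}(0))\Big\|<\e.$$
Average over $i<N$. By the Claim, the first sum averages to $0$. As $\chi$ was arbitrary, we get $|\sum_{m<N/2}s_{j+2m+1}(g)|\le\e$. By the choice of $\e$, $|(N/2)g|<1/2$. But $|e_0/2+\Lambda|=1/2$, a contradiction.
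\end{proof}

Two questions remain. First, the group $G$ of Theorem~\ref{counter} is not locally compact.

\begin{question}
Are the three conditions of Theorem~\ref{A} equivalent for every locally compact Polish group $G$?
\end{question}

Secondly, when $G$ is not TSI, Theorems~\ref{B} and~\ref{C} give only a necessary condition.

\begin{question}
Which non-TSI Polish groups $G$ satisfy $E(G)\le_BE(U(\ell_2))$?
\end{question}

\end{document}
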